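# Optimal Private Rank Aggregation in Central and Local Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kemeny rank aggregation asks for a ranking of $m$ items that disagrees as little as possible with the rankings of $n$ voters. Known efficient differentially private algorithms attain either approximation ratio $1+\xi$ or a small additive error, but not both. We give polynomial-time algorithms with ratio $1+\xi$, for any constant $\xi>0$, whose additive error decays exponentially in $n$. Additive error $\beta$ is reached with $O(m\log(m^2/\beta)/\epsilon)$ voters under pure differential privacy and with $O(m\log(m^2/\beta)/\epsilon^2)$ voters in the local model. Under approximate differential privacy, $O(\sqrt{m\log(1/\delta)}/\epsilon)$ voters suffice for no additive error at all, unless $\delta$ is nearly exponentially small. We prove matching lower bounds for all three, and we also give a non-interactive local protocol.

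## 1 Introduction

Rank aggregation turns the preferences of many voters into one ranking. It is a classical problem of social choice, and it also arises in web search and recommendation [DKNS01, ACN08]. Individual preferences are often sensitive, so it is natural to ask that the aggregation be differentially private (DP) [DMNS06].

Alabi, Ghazi, Kumar and Manurangsi [AGKM22] gave efficient DP algorithms with worst-case guarantees. They considered both the central model, where a curator holds the rankings, and the local model, where each voter randomizes her own messages. One family of their algorithms has ratio $1+\xi$, and another has ratio $5+\xi$ with a much smaller additive error. They asked whether one algorithm can have both advantages, and whether interaction can be avoided in the local model. Hillebrand, Manurangsi, Suppakitpaisarn and Vajanopath [HMSV26] replaced $5+\xi$ by $2$, without interaction, and slightly reduced the central-model error at ratio $1+\xi$.

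We show that both advantages can be had at once, even without interaction. Moreover, the additive errors aimed at in those works are far from the best possible once $n$ is large. The reason is that our algorithms scale their noise to the amount of disagreement among the voters, and a ratio above $1$ pays for noise of that size.

### 1.1 Background

Let $\mathbb S_m$ be the set of rankings of $[m]$, where $m\ge2$ and $\pi(i)$ is the position of item $i$. The *Kendall tau* distance $K(\sigma,\pi)$ counts the pairs of items that $\sigma$ and $\pi$ order differently. For an input $\Pi=(\pi_1,\dots,\pi_n)$, put
$$K(\sigma,\Pi)=\frac1n\sum_kK(\sigma,\pi_k),\qquad \mathrm{OPT}=\min_\sigma K(\sigma,\Pi).$$
An *$(\alpha,\beta)$-approximation* algorithm outputs $\sigma$ with $\mathbb E[K(\sigma,\Pi)]\le\alpha\,\mathrm{OPT}+\beta$ on every input.

**Differential Privacy.** Two inputs are *neighbors* if they differ in one ranking. An algorithm $\mathcal A$ is $(\epsilon,\delta)$-DP in the *central* model if $\Pr[\mathcal A(\Pi)\in O]\le e^\epsilon\Pr[\mathcal A(\Pi')\in O]+\delta$ for all neighbors $\Pi,\Pi'$ and all events $O$. We write $\epsilon$-DP when $\delta=0$. In the *local* model the same inequality is required of the whole transcript. A local protocol is *non-interactive* if the users send their messages simultaneously; public randomness is allowed. Throughout, $\epsilon\in(0,1]$ and $\delta\le1/2$.

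### 1.2 Our Results

**Theorem 1.** *For every constant $\xi>0$ there are constants $c,C>0$ and polynomial-time $(1+\xi,\beta)$-approximation algorithms with the following guarantees.*

- *(a) $\epsilon$-DP in the central model, with $\beta=2m^2\exp(-c\epsilon n/m)$.*
- *(b) $(\epsilon,\delta)$-DP in the central model, with $\beta=2m^2\exp\big(-c\epsilon^2n^2/(m\log\frac1\delta)\big)$.*
- *(c) $(\epsilon,\delta)$-DP in the central model, with $\beta=0$, provided $n\ge C\sqrt{m\log(1/\delta)}/\epsilon$ and $\delta\ge\exp(-m^{0.99})$.*
- *(d) $\epsilon$-DP in the local model, with $\beta=2m^2\exp(-c\epsilon^2n/m)$.*
- *(e) $\epsilon$-DP in the non-interactive local model, with $\beta=2m^2\exp\big(-c(\epsilon^2n/m)^{1/3}\big)$.*

Since $e^{-x}=O(x^{-a})$ for each fixed $a>0$, Theorem 1 implies the last column of Table 1. This weak form already answers the questions of [AGKM22].

| Model | $\alpha=1+\xi$ [AGKM22] | $\alpha=1+\xi$ [HMSV26] | $\alpha=2$ [HMSV26] | $\alpha=1+\xi$, weak form of Theorem 1 |
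|---|---|---|---|---|
| $\epsilon$-DP | $O(\frac{m^4}{\epsilon n})$ | $\tilde O(\frac{m^{27/7}}{\epsilon n})$ | $\tilde O(\frac{m^3}{\epsilon n})$ | $O(\frac{m^3}{\epsilon n})$ |
| $(\epsilon,\delta)$-DP | $O(\frac{m^3}{\epsilon n})$ | $\tilde O(\frac{m^{65/22}}{\epsilon n})$ | $\tilde O(\frac{m^{2.5}}{\epsilon n})$ | $O(\frac{m^{2.5}}{\epsilon n})$ |
| Local, non-interactive | $O(\frac{m^3}{\epsilon\sqrt n})$ | – | $\tilde O(\frac{m^{2.5}}{\epsilon\sqrt n})$ | $O(\frac{m^{2.5}}{\epsilon\sqrt n})$ |

*Table 1: Additive errors of polynomial-time algorithms. The second row omits a factor $\sqrt{\log(1/\delta)}$.*

We also prove lower bounds that hold regardless of running time. Together with Theorem 1, they determine the number of voters needed for every constant ratio $\alpha>1$.

| Model | Number of voters | Range |
|---|---|---|
| $\epsilon$-DP | $\Theta\big(\frac m\epsilon\log\frac{m^2}\beta\big)$ | $1\le\beta\le m^2/100$ |
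| $(\epsilon,\delta)$-DP | $\Theta\big(\frac1\epsilon\sqrt{m\log\frac1\delta}\big)$ | $0\le\beta\le m^2/100$, $\ e^{-m^{0.99}}\le\delta\le(\epsilon/m)^2$ |
| Local | $\Theta\big(\frac m{\epsilon^2}\log\frac{m^2}\beta\big)$ | $1\le\beta\le m^2/100$ |

*Table 2: Voters necessary and sufficient for an $(\alpha,\beta)$-approximation, for constant $\alpha>1$ and large $m$.*

In [HMSV26], the rates $m^3/(\epsilon n)$ and $m^{2.5}/(\epsilon n)$ are listed as lower bounds for all $\alpha\ge1$. The underlying theorems of [AGKM22] say that the error is $\Omega(m^2)$ when $n=o(m/\epsilon)$ or $n=o(\sqrt m/\epsilon)$, respectively. Theorem 1 is consistent with those theorems, and it shows that for $\alpha>1$ the $1/n$ rates do not extend to larger $n$.

Our algorithms first estimate a constant number of quantiles of each item's position. These determine most pairwise preferences up to a small constant. Nearly all remaining pairs fall into groups whose total size is controlled by $\mathrm{OPT}$. We estimate all groups at once, project each noisy estimate onto valid weights in spectral norm, and run a non-private approximation scheme. The constants are large, and we make no claim of practicality.

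## 2 Notation

Assume $\xi\le1$, and fix $B=\lceil5000/\xi\rceil$ and $\eta=1/B$. Let $\pi,\pi'$ denote independent uniformly random members of $\Pi$, and let $F_i(x)=\Pr[\pi(i)\le x]$. Let $\sigma^*$ be an optimal ranking. The inequality $\sum_i|\sigma(i)-\pi(i)|\le2K(\sigma,\pi)$ [DG77] gives
$$\sum_i\mathbb E|\pi(i)-\sigma^*(i)|\le2\,\mathrm{OPT},\qquad\sum_i\mathbb E|\pi(i)-\pi'(i)|\le4\,\mathrm{OPT}.\tag{1}$$

For matrices, $\langle\cdot,\cdot\rangle$ is the entrywise inner product and $\|\cdot\|$ is the spectral norm. Put $A(\sigma)_{ij}=\operatorname{sgn}(\sigma(j)-\sigma(i))$ and $\bar A=\mathbb E\,A(\pi)$. A matrix $X$ is *valid* if it is antisymmetric with entries in $[-1,1]$. For valid $X$ define
$$K(\sigma,X)=\sum_{i<j}\frac{1-A(\sigma)_{ij}X_{ij}}2=\frac12\binom m2-\frac14\langle X,A(\sigma)\rangle,$$
so that $K(\sigma,\bar A)=K(\sigma,\Pi)$. This is the feedback arc set objective for the weights $w_{ij}=(1+X_{ij})/2$, which satisfy $w_{ij}\ge0$ and $w_{ij}+w_{ji}=1$.

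**Theorem 2** ([KS07])**.** *For each constant $\zeta>0$ there is a polynomial-time algorithm that, given a valid $X$, outputs $\sigma$ with $\mathbb E\,K(\sigma,X)\le(1+\zeta)\min_\tau K(\tau,X)$.*

As usual, we assume that continuous noise distributions can be sampled exactly.

## 3 Algorithms in the Central Model

We state our reductions for an oracle that can be implemented in either model.

**Noisy Queries.** A query to a *$\kappa$-oracle* is a function $f:\mathbb S_m\to\{\pm1\}$. The oracle picks a user $k$ and returns a random sign with mean $\kappa f(\pi_k)$. Users are picked uniformly at random, either with replacement, or without replacement for at most $\eta n/4$ queries in total. In both cases, given the past, the law of the next user is within total variation distance $\eta/4$ of uniform.

The following is a version of the mean estimator of Duchi, Jordan and Wainwright [DJW18].

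**Lemma 3.** *Let $\phi$ map rankings to vectors of Euclidean norm at most $L$. With $N$ non-adaptive queries one can compute a vector $Y=M+Z$ such that:*

- *$M=\mathbb E_{k\sim\mu}\,\phi(\pi_k)$ for a random distribution $\mu$ that is always within total variation distance $\eta/4$ of uniform;*
- *given the history before these queries, $\mathbb E\,e^{\langle Z,u\rangle}\le\exp\big(4L^2\|u\|_2^2/(\kappa^2N)\big)$ for every $u$.*

*Proof.* After appending a coordinate we may assume that $\|\phi\|_2=L$ always. Let $g_1,\dots,g_N$ be independent standard Gaussian vectors, and let $b_t$ be the answer to the query $\operatorname{sgn}\langle g_t,\phi(\cdot)\rangle$. Let $c_0\ge1/\sqrt2$ be the mean absolute value of a standard Gaussian, and put $a=L/(\kappa c_0)$. Output the average $Y$ of the vectors $Y_t=ab_tg_t$.

By rotational symmetry, the mean of $Y_t$ given the past is $M_t=\mathbb E_{k\sim\mu_t}\phi(\pi_k)$, where $\mu_t$ is the conditional law of the $t$th user. Let $M$ be the average of the $M_t$. This gives the first claim.

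For the second, condition on the past, put $V=\langle Y_t,u\rangle$, and let $V'$ be an independent copy. Since $|V|=a|\langle g_t,u\rangle|$, convexity gives
$$\mathbb E\,e^{V-\mathbb EV}\le\mathbb E\cosh(V-V')\le\mathbb E\cosh(2V)=e^{2a^2\|u\|_2^2}.$$
Apply this to $u/N$ for each $t$ in turn, and use $a^2\le2L^2/\kappa^2$. ∎

### 3.1 Reduction I: From Quantiles to a Ranking

A *sketch* consists of nonempty integer intervals $J_{i,r}\subseteq[2m]$, for $i\in[m]$ and $r\in[B-1]$. The interval $J_{i,r}=[a,b]$ is *correct* if
$$F_i(a-1)\le(r+\tfrac12)\eta\quad\text{and}\quad F_i(b)\ge(r-\tfrac12)\eta.$$
An item is *good* if all its intervals are correct, and *bad* otherwise. Let $z$ be the number of bad items. Put $\omega_i=\max_r(|J_{i,r}|-1)$, and call $W=\sum_i\omega_i$ the *width* of the sketch.

**Theorem 4.** *There is an algorithm, running in time polynomial in $m$ and its number of queries, that takes any sketch, makes $O_\xi(m/\kappa^2)$ queries, and outputs $\sigma$ with*
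$$\mathbb E\,K(\sigma,\Pi)\le(1+4000\eta)\,\mathrm{OPT}+3BW+3mz.$$
*If all intervals are known to have size at least $m2^{-T}$, for an integer $T\ge1$, then it can instead make $O_\xi(mT/\kappa^2)$ non-adaptive queries that do not depend on the sketch.*

The expectation is conditional on the sketch and on any earlier use of the oracle. The algorithm does not know which items are good.

**Classifying the pairs.** Set $\gamma=\eta^3$, $R=B^5$ and $\theta=R^{-2}$. Let $I_i$ be the smallest interval containing all the $J_{i,r}$, and let $s_i=|I_i|$.

A pair $\{i,j\}$ is *resolved* if $I_j$ misses every $J_{i,r}$, or $I_i$ misses every $J_{j,r}$. An unresolved pair has $I_i\cap I_j\neq\emptyset$. It is *skewed* if $\min(s_i,s_j)\le\gamma\max(s_i,s_j)$, and *balanced* otherwise. A pair is *good* if both its items are good.

The *scale* of a balanced pair is the least power of two $\ell\ge\max(s_i,s_j)$, and its *block* is $\lceil\min(I_i\cap I_j)/\ell\rceil$. The balanced pairs with a given scale and block form a *group* $G$. Write $\ell_G$ for its scale and $V_G$ for the set of items in its pairs. Then
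$$s_i\le\ell_G<\min(2s_i/\gamma,\,4m)\quad\text{for all }i\in V_G.\tag{2}$$
An interval of size at most $\ell$ meets at most two blocks of length $\ell$. Hence each item belongs to at most two groups of each scale.

> **Algorithm 1 (Ranking from a sketch).**
>
> 1. For each resolved pair, name its items so that $I_j$ misses every $J_{i,r}$. If $u$ of these $B-1$ intervals lie to the left of $I_j$, set $X_{ij}=-X_{ji}=2u/(B-1)-1$.
> 2. For each skewed pair, set $X_{ij}=X_{ji}=0$.
> 3. Let $P$ be the set of all $(\ell,i)$ with $\ell\ge1$ a power of two and $s_i\le\ell<2s_i/\gamma$. In the non-adaptive version, use the condition $m2^{-T}\le\ell<4m$ instead. For $(\ell,i)\in P$ and $j\in[m]$, let
> $$\phi(\pi)_{\ell,i,j}=\ell^{-1/2}A(\pi)_{ij}\,\mathbf 1\big[|\pi(i)-\pi(j)|\le2\ell\big].$$
> Obtain $Y$ from Lemma 3 with $L^2=4|P|$ and $N=\lceil32|P|/(\kappa\theta)^2\rceil$.
> 4. For each group $G$, let $Y^G$ be the $V_G\times V_G$ matrix with entries $\sqrt{\ell_G}\,Y_{\ell_G,i,j}$ for $\{i,j\}\in G$ and zero elsewhere. Among valid matrices supported on $G$, find $X^G$ minimizing $\|X^G-Y^G\|$ up to additive error $\theta$. Copy its entries on $G$ into $X$.
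> 5. Output the result of Theorem 2 on $X$ with $\zeta=\eta^2$.

For fixed $(\ell,i)$, at most $4\ell$ coordinates of $\phi$ are nonzero, so $\|\phi\|_2^2\le4|P|$. By (2), $P$ contains every index used in Step 4. We have $|P|\le Bm$ in the first version and $|P|\le(T+2)m$ in the second, which gives the query bounds. Step 4 is a semidefinite program over a box.

The analysis needs two lemmas. Call a good item *crowded* if its interval $I_i$ meets that of another good item. Let $S$ be the sum of $s_i$ over crowded items.

**Lemma 5.**

1. *Every good item satisfies $\Pr[\pi(i)\notin I_i]\le3\eta$.*
2. *A set of $x$ consecutive integers contains $I_j$ for at most $x/(1-3\eta)\le2x$ good items $j$.*
3. *$S\le8W+16B\cdot\mathrm{OPT}$.*
4. *At most $6S$ good pairs have intersecting intervals, and at most $2BW+4\eta^2S$ good pairs are skewed.*

*Proof.* Correctness of $J_{i,1}$ and $J_{i,B-1}$ bounds each tail by $3\eta/2$, which proves part 1. Part 2 follows from part 1, because any ranking places at most $x$ items in the set.

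For part 3, let $i$ be good and write $I_i=[a,b]$. Correctness of the intervals attaining the two endpoints gives $\Pr[\pi(i)\le a+\omega_i]\ge\eta/2$ and $\Pr[\pi(i)\ge b-\omega_i]\ge\eta/2$. So for every $x$,
$$\mathbb E|\pi(i)-x|=\mathbb E(x-\pi(i))_++\mathbb E(\pi(i)-x)_+\ge\tfrac\eta2(b-a-2\omega_i).$$
Taking $x=\sigma^*(i)$ and using (1), we get
$$\Lambda:=\sum_{i\text{ good}}(s_i-1)\le2W+4B\cdot\mathrm{OPT}.$$
The good items with $s_i\ge2$ have total size at most $2\Lambda$. By part 2 with $x=1$, the good items with $s_i=1$ occupy distinct points. If such an item is crowded, its point lies in the interval of a good item of size at least two. There are at most $2\Lambda$ such points, so $S\le4\Lambda$.

For part 4, charge each pair to an item $i$ with the larger interval; this item is crowded. The other interval lies in a fixed window of $3s_i$ integers, so $i$ is charged at most $6s_i$ times. In a skewed pair, the other interval has size at most $\gamma s_i$ and meets some $J_{i,r}$. It therefore lies in one of $B-1$ windows of at most $\omega_i+2\gamma s_i$ integers each. Summing gives at most $2B(W+2\gamma S)$ pairs. ∎

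**Lemma 6.** *If $E$ is a $p\times p$ matrix with entries in $[-2,2]$, then every ordering $\tau$ of its indices satisfies $|\langle E,A(\tau)\rangle|\le2p^2/R+Rp\|E\|$.*

*Proof.* Cut $\tau$ into $R$ consecutive parts of size at most $\lceil p/R\rceil$. At most $p^2/R$ ordered pairs of distinct indices lie within a part. The pairs between one part and all later parts form two rectangles. On each rectangle $A(\tau)$ is constant, and the entries of $E$ sum to at most $p\|E\|/2$ in absolute value. ∎

*Proof of Theorem 4.* We write $X=\bar A+D+E$, where every entry of $D$ has absolute value at most $9\eta$, and we bound $e:=\max_\tau|\langle E,A(\tau)\rangle|$.

*Good resolved pairs.* Use the notation of Step 1 and write $I_j=[a,b]$. If $u\ge1$, some $J_{i,r}$ with $r\ge u$ lies to the left of $I_j$. If $u\le B-2$, some $J_{i,r}$ with $r\le u+1$ lies to its right. Hence
$$(u-\tfrac12)\eta\le F_i(a-1)\le F_i(b)\le(u+\tfrac32)\eta,$$
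and the bounds are trivial in the excluded cases. By Lemma 5(1), $\Pr[\pi(i)<\pi(j)]$ is within $4\eta$ of $(u+\frac12)\eta$. That number is within $\eta/2$ of $u/(B-1)$. So $|X_{ij}-\bar A_{ij}|\le9\eta$, and we put this error in $D$.

*Good skewed pairs, and pairs with a bad item.* We put these errors in $E$. By Lemma 5(4), they contribute at most $4BW+8\eta^2S+4mz$ to $e$.

*Good balanced pairs.* Fix a group $G$ and write $\ell=\ell_G$. Form $M^G$ and $Z^G$ from $M$ and $Z$ in the same way as $Y^G$. The matrix $M^G$ is valid and supported on $G$, so
$$\|X^G-M^G\|\le2\|Z^G\|+\theta.$$
For a good pair in $G$, the two intervals intersect and have size at most $\ell$. Thus $|\pi(i)-\pi(j)|\le2\ell$ with probability at least $1-6\eta$, and so $|M^G_{ij}-\bar A_{ij}|\le6\eta+\eta/2$. We put this error in $D$, and we put $X^G_{ij}-M^G_{ij}$ in $E$.

Let $p_G$ be the number of items occurring in good pairs of $G$, and let $z_G$ be the number of bad items in $V_G$. All intervals of items in $V_G$ lie in a window of $3\ell$ integers. Hence $p_G\le6\ell$ and $|V_G|\le6\ell+z_G$.

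For unit vectors $x,y$, Lemma 3 shows that $x^\top Z^Gy$ is subgaussian with variance proxy $\theta^2\ell$. The unit sphere has a $\frac14$-net of size at most $9^{|V_G|}$, and $\|Z^G\|$ is at most twice the maximum of $x^\top Z^Gy$ over the net. Therefore
$$\mathbb E\|Z^G\|\le2\sqrt{2\theta^2\ell\,|V_G|\ln81}\le6\theta\sqrt{\ell|V_G|}\le3\theta(7\ell+z_G).$$
This gives $\mathbb E\|X^G-M^G\|\le\theta(43\ell+6z_G)$. Now apply Lemma 6 to the principal submatrix on the $p_G$ items, whose norm is no larger. The good pairs of $G$ contribute to $\mathbb E\,e$ at most
$$\frac{2p_G^2}R+Rp_G\theta(43\ell+6z_G)\le\frac{55\,p_G\ell+36\,z_G\ell}R.$$
Summing geometric series item by item and using (2), we have $\sum_Gp_G\ell_G\le8S/\gamma$ and $\sum_Gz_G\ell_G\le16mz$. So all groups together contribute at most $440\eta^2S+mz$. In total,
$$\mathbb E\,e\le448\eta^2S+4BW+5mz.\tag{3}$$

*The cost of $\sigma^*$ on $X$.* A good pair with disjoint intervals is resolved, with $X_{ij}=\pm1$ and $|X_{ij}-\bar A_{ij}|\le9\eta$. If $\sigma^*$ pays for such a pair under $X$, then it pays at least $1/2$ for it under $\bar A$. By Lemma 5(4),
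$$K(\sigma^*,X)\le2\,\mathrm{OPT}+6S+mz.\tag{4}$$

*Conclusion.* The matrix $A(\sigma)-A(\sigma^*)$ has $2K(\sigma,\sigma^*)$ nonzero entries, each equal to $\pm2$. The triangle inequality gives $K(\sigma,\sigma^*)\le K(\sigma,\Pi)+\mathrm{OPT}$. Hence
$$\begin{aligned}K(\sigma,\Pi)-\mathrm{OPT}&=K(\sigma,X)-K(\sigma^*,X)+\tfrac14\langle D+E,A(\sigma)-A(\sigma^*)\rangle\\&\le K(\sigma,X)-K(\sigma^*,X)+9\eta\big(K(\sigma,\Pi)+\mathrm{OPT}\big)+e/2.\end{aligned}$$
Given $X$, Theorem 2 bounds the expectation of $K(\sigma,X)-K(\sigma^*,X)$ by $\eta^2K(\sigma^*,X)$. Using (3), (4) and then Lemma 5(3),
$$\begin{aligned}(1-9\eta)\,\mathbb E\,K(\sigma,\Pi)&\le(1+10\eta)\mathrm{OPT}+230\eta^2S+2BW+2.6\,mz\\&\le(1+3690\eta)\mathrm{OPT}+(2B+1)W+2.6\,mz.\end{aligned}$$
Dividing by $1-9\eta\ge0.998$ finishes the proof. ∎

### 3.2 Reduction II: Finding the Quantiles

**Theorem 7.** *For each integer $T\ge1$ there is a $(1+\xi,\,m^22^{-T})$-approximation algorithm that makes $O_\xi(mT/\kappa^2)$ queries to a $\kappa$-oracle and runs in time polynomial in $m$, $T$ and $1/\kappa$.*

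Put $d=\min(T,\lceil\log_2m\rceil)$ and $h=\lceil m/2^d\rceil$. The *cells* are the intervals $[(c-1)h+1,\,ch]$ for $c\in[2^d]$. They cover $[m]$ and lie in $[2m]$, and $h-1\le m2^{-T}\le h$.

We locate quantiles by noisy binary search with multiplicative weights, a technique developed in [BZ74, KK07, GP24] and used for locally private quantiles in [ABG+25]. We include a short analysis that tolerates the bias of our oracle.

**Lemma 8.** *With $O_\xi(mT/\kappa^2)$ queries one can compute a sketch made of cells in which each item is bad with probability at most $2^{-T}$.*

*Proof.* Fix $i$ and $r$, and write $F(c)=F_i(ch)$ and $p=r\eta$. The correct cells are those in $[c_L,c_R]$, where
$$c_L=\min\{c:F(c)\ge p-\eta/2\},\qquad c_R=\max\{c:F(c-1)\le p+\eta/2\}.$$
We have $F(c_L-1)<p-\eta/2$ and $F(c_R)>p+\eta/2$, so $c_L\le c_R$.

A *probe* of cell $c$ computes estimates $\hat F(c-1)$ and $\hat F(c)$ by averaging $O(1/(\kappa\eta)^2)$ threshold queries. The oracle's bias is at most $\eta/4$. By Azuma's inequality, given the past, both errors are at most $\eta/2$ except with probability $2^{-40}$. In that case we call the probe *accurate*.

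The probe says "right" if $\hat F(c)<p$. Otherwise it says "left" if $\hat F(c-1)>p$, and otherwise it says nothing. An accurate probe outside $[c_L,c_R]$ points toward this interval. An accurate probe says "right" only if $c<c_R$, and "left" only if $c>c_L$.

Give every cell weight $1$, and run $Q=12T+B$ rounds. In each round, probe a weighted median cell. If the probe names a side, multiply the weights strictly on that side by $3/2$ and all other weights by $1/2$. At the end, output a median of the $Q$ probed cells.

The total weight never increases. So the product $\Phi$ of the weights of $c_L$ and $c_R$ is always at most $4^T$. An accurate probe outside $[c_L,c_R]$ multiplies $\Phi$ by $9/4$. An accurate probe inside multiplies it by at least $3/4$, and any probe multiplies it by at least $1/4$.

Except with probability $2^Q(2^{-40})^{Q/20}=2^{-Q}$, at most $Q/20$ probes are inaccurate. If in addition at least half the probes were outside $[c_L,c_R]$, we would have
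$$\Phi\ge(9/4)^{0.45Q}(3/4)^{0.5Q}(1/4)^{0.05Q}\ge e^{Q/8}>4^T,$$
a contradiction. So more than half the probes lie in $[c_L,c_R]$, and so does their median. A union bound over $r$ gives failure probability at most $B2^{-Q}\le2^{-T}$. ∎

*Proof of Theorem 7.* The sketch of Lemma 8 has $W\le m^22^{-T}$ and $\mathbb E\,z\le m2^{-T}$. Theorem 4 then gives ratio $1+\xi$ and additive error at most $6Bm^22^{-T}$. Run this with $T+\lceil\log_2(6B)\rceil$ in place of $T$. ∎

*Proof of Theorem 1(a) and (b).* The curator implements the oracle with $\kappa=1/2$, sampling with replacement and hiding the sampled users. Each possible answer has probability at least $1/4$. Changing one ranking changes this probability by at most $1/(2n)$, so each answer is $(2/n)$-DP.

Basic composition allows $\epsilon n/2$ queries under $\epsilon$-DP. Advanced composition allows $\Omega(\epsilon^2n^2/\log(1/\delta))$ queries under $(\epsilon,\delta)$-DP [DR14]. With a budget of $q$ queries, apply Theorem 7 with $T=\lfloor c'q/m\rfloor$ for a small constant $c'=c'(\xi)$. If $T=0$, output a fixed ranking. In either case the additive error is at most $2m^22^{-c'q/m}$. ∎

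### 3.3 Removing the Additive Error

Under approximate DP we can find a sketch with no bad items, and with width proportional to $\mathrm{OPT}$, from only $O_\xi(m)$ numerical queries. A real function of $\Pi$ is *$\Delta$-sensitive* if it changes by at most $\Delta$ between neighbors.

**Theorem 9** (Dagan and Kur [DK22, Theorem 1.1])**.** *Let $\exp(-k/(\log^2k\,\log^4\log k))\le\delta\le1/2$. One can answer $k$ adaptively chosen $\Delta$-sensitive queries with $(\epsilon,\delta)$-DP by adding i.i.d. noise whose magnitude is $O(\Delta\sqrt{k\log(1/\delta)}/\epsilon)$ with probability one.*

*Proof of Theorem 1(c).* Put $\nu=\eta/20$ and $\nu'=\eta^2\nu$. We use Theorem 9 with privacy parameters $(\epsilon/2,\delta/2)$, with $\Delta=4B/n$, and with $k=C'm$ for a large constant $C'=C'(\xi)$. If $C$ is large enough, then $n\ge4B$ and every answer is within $\nu'$ of the truth. Let $F_i^{-1}(u)$ be the least integer $x$ with $F_i(x)\ge u$.

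> **Algorithm 2 (A sketch under approximate DP).**
>
> 1. For $t=1,2,4,\dots$, query $H_0(t)=\Pr[\sum_i|\pi(i)-\pi'(i)|>tm]$. Stop at the first value $t_0$ whose answer is at most $2\nu$.
> 2. For each $i\in[m]$ and $t=t_0,2t_0,4t_0,\dots$, query $H_i(t)=\Pr[|\pi(i)-\pi'(i)|>t]$. Stop at the first value $t_i$ whose answer is at most $5\nu$.
> 3. For each $i$ and $r$, let $x_{i,r}$ be the average of $F_i^{-1}$ over $[(r-\frac14)\eta,(r+\frac14)\eta]$. Query $x_{i,r}/t_i$, and multiply the answer by $t_i$ to get $\hat x$.
> 4. If $\nu't_i<1/2$, let $J_{i,r}$ consist of one integer nearest to $\hat x$. Otherwise let $J_{i,r}=\{y\in[m]:|y-\hat x|\le2\nu't_i\}$.

*Number of queries.* The searches stop once $t\ge m$, so Step 1 makes $O(\log m)$ queries. It ends with $H_0(t_0)\le3\nu$. A query $(i,t)$ at which Step 2 does not stop has $H_i(t)>4\nu$. For each such query, the event
$$|\pi(i)-\pi'(i)|>t\quad\text{and}\quad\sum_j|\pi(j)-\pi'(j)|\le t_0m$$
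has probability greater than $\nu$. For fixed $\pi,\pi'$, at most $|\pi(i)-\pi'(i)|/t_0$ of these events occur for item $i$, and hence at most $m$ occur in all. So there are at most $m/\nu$ such queries, and the total number of queries is at most $k$.

*Correctness.* The number $x_{i,r}$ lies between the integers $F_i^{-1}((r-\frac14)\eta)$ and $F_i^{-1}((r+\frac14)\eta)$. So does every integer $y$ with $|y-x_{i,r}|<1$, and any interval containing such a $y$ is correct. Since $|\hat x-x_{i,r}|\le\nu't_i$, the interval chosen in Step 4 contains such a $y$. Thus $z=0$.

*Width.* If $t_0>1$, then $H_0(t_0/2)>\nu$, and (1) gives $mt_0\le8\,\mathrm{OPT}/\nu$. If $t_i>t_0$, then $H_i(t_i/2)>4\nu$, so $\mathbb E|\pi(i)-\pi'(i)|\ge2\nu t_i$. Using (1) again, we get
$$\sum_{i\in[m]:\,t_i>1}t_i\le10\,\mathrm{OPT}/\nu.$$
We have $\omega_i\le4\nu't_i$, and $\omega_i=0$ when $t_i=1$. Hence $W\le40\eta^2\,\mathrm{OPT}$.

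*Privacy.* The queries of Steps 1 and 2 are $(2/n)$-sensitive. The queries of Step 3 are not $\Delta$-sensitive on all inputs, so they need a separate argument.

On the actual input, $H_i(t_i)\le6\nu$ with probability one. Then some $a$ satisfies $\Pr[|\pi(i)-a|>t_i]\le6\nu$, so $F_i^{-1}$ varies by at most $2t_i$ on $[\eta/2,1-\eta/2]$. The quantile function of any neighbor, evaluated at $u$, lies between $F_i^{-1}(u-1/n)$ and $F_i^{-1}(u+1/n)$. Integrating, $x_{i,r}$ differs between the actual input and any neighbor by at most $(2/\eta)(2t_i/n)=\Delta t_i$.

Now fix neighbors $\Pi,\Pi'$. Consider an analyst who follows Algorithm 2 for at most $k$ queries, but replaces each query $f$ of Step 3 as follows.

- If $|f(\Pi)-f(\Pi')|\le\Delta$, the new query equals $f(\Pi')$ on $\Pi'$ and $f(\Pi)$ on every other input.
- Otherwise the new query is identically zero.

All these queries are $\Delta$-sensitive, so Theorem 9 applies to this analyst. By the preceding paragraph, on both $\Pi$ and $\Pi'$ the analyst's transcript equals that of Algorithm 2 with probability one. The DP inequality therefore holds for this pair, and Algorithm 2 is $(\epsilon/2,\delta/2)$-DP.

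Finally, run Algorithm 1 on the sketch. For any sketch it makes $O_\xi(m)$ queries, each $(2/n)$-DP. By advanced composition they are together $(\epsilon/2,\delta/2)$-DP when $C$ is large. Theorem 4 bounds the expected cost by $(1+4120\eta)\mathrm{OPT}\le(1+\xi)\mathrm{OPT}$. ∎

## 4 Algorithms in the Local Model

Here we implement the oracle by randomized response, with $\kappa=\epsilon/4$ and users picked without replacement. Each user sends at most one bit, and $(1+\kappa)/(1-\kappa)\le e^\epsilon$. So the transcript is $\epsilon$-DP.

*Proof of Theorem 1(d).* The oracle supports $\eta n/4$ queries. Apply Theorem 7 with $T=\lfloor c'\epsilon^2n/m\rfloor$ for a small $c'=c'(\xi)$, and output a fixed ranking if $T=0$. ∎

By the second part of Theorem 4, only the binary search needs interaction. We can replace it with the binary tree mechanism [DNPR10, CSS11], which [HMSV26] also apply to item positions. The proof of the next lemma is in Supplement A.

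**Lemma 10.** *The conclusion of Lemma 8 can be achieved with $O_\xi(mT^3/\kappa^2)$ non-adaptive queries.*

*Proof of Theorem 1(e).* Cells have size at least $m2^{-T}$. So in the proof of Theorem 7 we may use Lemma 10 together with the non-adaptive version of Theorem 4. This gives a $(1+\xi,m^22^{-T})$-approximation from $O_\xi(mT^3/\epsilon^2)$ queries. All queries, and their assignment to users, can be drawn in advance. Take $T=\lfloor c'(\epsilon^2n/m)^{1/3}\rfloor$, again with a fixed ranking if $T=0$. ∎

## 5 Lower Bounds

The next two theorems, together with Theorem 1(a), (c) and (d), establish Table 2.

**Theorem 11.** *Let $m\ge100$, $1\le\beta\le m^2/100$ and $\alpha\ge1$. An $\epsilon$-DP $(\alpha,\beta)$-approximation algorithm requires $n\ge\frac m{5\epsilon}\ln\frac{m^2}\beta$ in the central model. In the local model it requires $n\ge\frac m{10\epsilon^2}\ln\frac{m^2}\beta$, even with arbitrary interaction.*

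**Theorem 12.** *Let $\alpha\ge1$, let $m$ be sufficiently large in terms of $\alpha$, and let $\exp(-m^{0.99})\le\delta\le(\epsilon/m)^2$. An $(\epsilon,\delta)$-DP $(\alpha,m^2/100)$-approximation algorithm requires $n=\Omega\big(\sqrt{m\log(1/\delta)}/(\alpha\epsilon)\big)$.*

Compared with [AGKM22], these bounds gain the factors $\log(m^2/\beta)$ and $\sqrt{\log(1/\delta)}$, and a further factor $1/\epsilon$ in the local model.

**Proof Overview.** For Theorem 11, all voters hold the same random ranking, so $\mathrm{OPT}=0$. An accurate output carries $\Omega(m\log(m^2/\beta))$ nats of information about that ranking, and privacy limits this information.

For Theorem 12, we use the embedding of sign vectors into rankings from [AGKM22]. We combine it with a fingerprinting argument [BUV18, DSS+15] and with the replication of users from [SU16]. The full proofs are in Supplement B.

## 6 Other Related Work

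Aggregation by median positions goes back to [DKNS01, FKS03]. Splitting an instance into pieces on which an additive approximation suffices is an idea of [KS07], made query-efficient by Ailon [Ail12]. Charging estimation error to the distance between two rankings, as we do for the matrix $D$, is in the spirit of [ABE14].

Adding noise and then projecting onto a tractable convex set is a standard tool in private query release [NTZ13, DNT15]. Hillebrand et al. [HMSV26] observed that Gaussian noise has a small effect on the cost of every ranking, but that clipping destroys this property. They also lowered sensitivity by treating nearby pairs separately, as our map $\phi$ does.

Algorithm 2 follows the propose-test-release pattern [DL09]. Estimating a scale from pairwise distances is also used in work on private averaging and the private geometric median [TCK+22, HSU24].

## 7 Conclusion & Future Work

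For every constant ratio above one, and in the ranges of Table 2, we have determined up to constant factors how many voters private rank aggregation needs. Polynomial-time algorithms attain these bounds.

Two questions remain. Our non-interactive protocol uses $O(m\log^3(m^2/\beta)/\epsilon^2)$ voters, and we do not know whether the extra factor $\log^2(m^2/\beta)$ is needed. Also, the number of voters in our bounds grows as a large power of $1/\xi$, and the right dependence on $\xi$ is open.

# Supplementary Material

## A Missing Proof from Section 4

*Proof of Lemma 10.* Arrange the $2^d$ cells as the leaves of a complete binary tree. For item $i$, let $\phi(\pi)$ be the indicator vector of the $d$ non-root nodes whose ranges contain $\pi(i)$. Apply Lemma 3 with $L^2=d$ and $N=\lceil768T^3/(\eta\kappa)^2\rceil$.

For $1\le c<2^d$, the first $c$ cells are a disjoint union of at most $d$ non-root nodes. Let $u_c$ be the indicator vector of these nodes, and put $\hat F(c)=\langle Y,u_c\rangle$. Also put $\hat F(0)=0$ and $\hat F(2^d)=1$. We have $|\langle M,u_c\rangle-F_i(ch)|\le\eta/4$, and
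$$\Pr\big[|\langle Z,u_c\rangle|>\eta/4\big]\le2\exp\Big(-\frac{\eta^2\kappa^2N}{256d^2}\Big)\le2e^{-3T}.$$
So all estimates are within $\eta/2$ of the truth, except with probability $2^{T+1}e^{-3T}\le2^{-T}$. In that case, for every $r$, the first cell $c$ with $\hat F(c)\ge r\eta$ is correct. ∎

## B Missing Proofs from Section 5

### B.1 Pure DP in the Central and Local Models

*Proof of Theorem 11.* Give every voter the same uniformly random ranking $\tau$. Since $\mathrm{OPT}=0$, the output $\sigma$ satisfies $\mathbb E\,K(\sigma,\tau)\le\beta$.

Let $c_i$ count the items that come after $i$ in $\sigma$ and before $i$ in $\tau$. These counts sum to $K(\sigma,\tau)$, and together with $\sigma$ they determine $\tau$. A nonnegative integer variable with mean $\mu$ has entropy at most $1+\ln(1+\mu)$. By concavity, $H(\tau\mid\sigma)\le m+m\ln(1+\beta/m)$. Since $\ln m!\ge m\ln(m/e)$,
$$I(\tau;\sigma)\ge m\ln\frac{m^2}{e^2(m+\beta)}\ge\frac m5\ln\frac{m^2}\beta.\tag{5}$$
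For the last step, put $x=m^2/\max(m,\beta)$. Then $x\ge100$, so $\ln(x/(2e^2))\ge0.4\ln x$. Also $x\ge\sqrt{m^2/\beta}$.

Let $P_\tau$ be the law of the output (in the local model, of the transcript) when all voters hold $\tau$. By convexity and data processing, $I(\tau;\sigma)\le\max_{\tau,\tau'}\mathrm{KL}(P_\tau\|P_{\tau'})$. In the central model, group privacy bounds this by $\epsilon n$.

In the local model we use the product structure of protocols, as in [DR19, JMNR19]. The likelihood of a transcript, including the public coins, is a product of factors that each depend on the input of at most one user. Let $P^{(k)}$ be the law of the transcript when user $k$ holds $\tau'$ and all other users hold $\tau$. Then $P_\tau/P_{\tau'}=\prod_kP_\tau/P^{(k)}$, so
$$\mathrm{KL}(P_\tau\|P_{\tau'})=\sum_k\mathrm{KL}(P_\tau\|P^{(k)})\le n\epsilon(e^\epsilon-1)\le2\epsilon^2n.$$
The first inequality is the standard bound for laws whose likelihood ratio lies in $[e^{-\epsilon},e^\epsilon]$ [DR14]. Comparing with (5) proves both claims. ∎

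### B.2 Approximate DP in the Central Model

*Proof of Theorem 12.* Put $d=\lfloor m/3\rfloor$. For $x\in\{\pm1\}^d$, let $\pi^x$ be the identity ranking with items $j$ and $m-d+j$ exchanged whenever $x_j=-1$. For a ranking $\sigma$, put $y_j(\sigma)=\operatorname{sgn}(\sigma(m-d+j)-\sigma(j))$.

If $y_j(\sigma)\ne x_j$, then each of the $m-2d$ middle items forms an inversion between $\sigma$ and $\pi^x$ with item $j$ or with item $m-d+j$. Also, one exchange alters the order of at most $2m$ pairs. Writing $d_H$ for Hamming distance, we get
$$K(\sigma,\pi^x)\ge\tfrac m3\,d_H(y(\sigma),x),\qquad K(\pi^x,\pi^{x'})\le2m\,d_H(x,x').\tag{6}$$

Let $L=28\alpha$. Draw $\lambda_1,\dots,\lambda_d$ independently with density $e^{-|\lambda|/L}/(2L)$, and put $p_j=\tanh\lambda_j$ and $s_j=\operatorname{sgn}\lambda_j$. Let $u=\ln(1/\delta)$, $g=\lceil u/(2\epsilon)\rceil$ and $N=\lceil n/g\rceil$. Given $\lambda$, draw $x^1,\dots,x^N\in\{\pm1\}^d$ with independent entries, where $\mathbb E\,x^k_j=p_j$. Split the voters into $N$ sets of size at most $g$, and give $\pi^{x^k}$ to every voter in the $k$th set. Let $y=y(\sigma)$, where $\sigma$ is the output.

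*Accuracy forces correlation.* We have $\Pr[x_j^k\ne s_j]\le\mathbb E\,e^{-2|\lambda_j|}\le1/(2L)$. By (6), $\mathbb E\,\mathrm{OPT}\le\mathbb E\,K(\pi^s,\Pi)\le md/L$. By (6) again and the triangle inequality,
$$\mathbb E\,d_H(y,s)\le\frac3m\Big(\frac{\alpha md}L+\frac{m^2}{100}\Big)+\frac d{2L}\le\frac d4.$$
Hence $\mathbb E\langle y,s\rangle\ge d/2$.

Let $\psi(t)=\mathbb E[y_j\mid\lambda_j=t]$. Given $\lambda_j=t$, the entry $x^k_j$ equals $x$ with probability $e^{tx}/(2\cosh t)$. Differentiating gives
$$\psi'(t)=\mathbb E\Big[y_j\sum_k(x^k_j-p_j)\,\Big|\,\lambda_j=t\Big].$$
Integration by parts gives $\mathbb E\,\psi'(\lambda_j)=\mathbb E[y_js_j]/L$. Summing over $j$,
$$\sum_{k=1}^N\mathbb E\langle y,x^k-p\rangle\ge\frac d{2L}.\tag{7}$$

*Privacy limits correlation.* Fix $k$, and let $y'$ be computed like $y$ after $x^k$ is replaced by a fresh sample. Given $\lambda$, the vectors $y'$ and $x^k$ are independent. With $a=\sqrt{2du}$, Hoeffding's inequality gives $\Pr[\langle y',x^k-p\rangle>a]\le\delta$. The two inputs differ in at most $g$ voters, so group privacy gives
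$$\Pr[\langle y,x^k-p\rangle>a]\le e^{g\epsilon}(\delta+\delta/\epsilon)\le\frac{2e\sqrt\delta}\epsilon\le\frac{2e}m.$$
The inner product is at most $2d$, so its expectation is at most $a+4\le2a$.

By (7), $N\ge d/(4La)$. Since $u\le m^{0.99}$, this is at least $2$ for large $m$. Therefore
$$n>(N-1)g\ge\frac{Ng}2\ge\frac{\sqrt{du}}{16\sqrt2\,L\epsilon}=\Omega\Big(\frac{\sqrt{m\log(1/\delta)}}{\alpha\epsilon}\Big).\qquad∎$$
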